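\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\I}{\mathsf I}
\newcommand{\J}{\mathsf J}
\newcommand{\PP}{\mathsf P}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C}

\begin{document}
\title{Quantum edge colouring is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every fixed $k\ge3$ no algorithm decides whether a simple $k$-regular graph has a quantum edge colouring with $k$ colours. This answers the question of Cui, Man\v{c}inska, Nezhadi and Roberson on the quantum chromatic number of line graphs. More precisely, every synchronous nonlocal game reduces to such an edge colouring problem, simultaneously in the finite-dimensional, the approximate and the commuting operator model. For three and four colours the proof rests on a structure theorem for noncommutative configurations of lines in $\R^3$. For five or more colours it rests on a sharp trace inequality for the magic square.
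\end{abstract}

\maketitle

\section{Introduction}

Many problems in combinatorics ask for an assignment of labels subject to local rules. A basic example is to colour the edges of a graph so that edges with a common vertex receive different colours. By Vizing's theorem \cite{Viz}, the number of colours needed for a simple $k$-regular graph is $k$ or $k+1$. Deciding between the two values is NP-complete, as was shown by I.~Holyer \cite{Hol} for $k=3$ and by D.~Leven and Z.~Galil \cite{LG} for all $k\ge3$.

Such problems have quantum versions, in which labels are replaced by projective measurements. A \emph{quantum edge colouring} with $k$ colours is a family of projections $x^e_j$, indexed by the edges and the colours, such that
\[\sum_{j=1}^k x^e_j=1\qquad\text{and}\qquad x^e_jx^f_j=0\quad\text{if $e\ne f$ have a common vertex}.\]
In other words, it is a quantum colouring of the line graph in the sense of \cite{CMNSW}. The least possible $k$ is the \emph{quantum chromatic index}. The size of the projections is not bounded in advance, so it is not clear that this number can be computed at all. D.~Cui, L.~Man\v{c}inska, S.~S.~Nezhadi and D.~Roberson raised the following question in \cite[Section 1.2]{CMNR}.

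\begin{quest}\label{q:1}
Is the quantum chromatic number undecidable when restricted to line graphs?
\end{quest}

The classical results suggest a refinement.

\begin{quest}\label{q:2}
For which fixed $k$ is quantum edge colouring with $k$ colours decidable?
\end{quest}

We answer both questions. The difficulty, as pointed out in \cite{CMNR}, is that Holyer's reduction needs the colours on a whole gadget to be measurable at the same time. In fact his basic gadget does have noncommutative colourings (Example \ref{ex:kempe}). The usual remedy is to attach commutativity gadgets \cite{Ji}. But an edge has only two ends, which leaves no room to attach anything, and for $k\ge4$ such gadgets do not exist even for vertex colourings \cite{CDVZ}.

We close the introduction with some related work. For vertex colourings with three colours, undecidability follows from work of Z.~Ji \cite{Ji}, W.~Slofstra \cite{Slo1,Slo2} and S.~Harris \cite{Har}, and this is the problem we reduce from. For more colours it was obtained recently by C.~B.~Kidmose-Frederiksen and A.~L.~Nielsen \cite{KN}, see also E.~Culf \cite{Culf}. These results concern arbitrary graphs. Allowing each variable to occur only twice can change the answer: parity constraints are undecidable in general, but with two occurrences they are governed by planarity, by a theorem of A.~Arkhipov \cite{Ark}. The companion question of \cite{CMNR} on quantum perfect matchings is the subject of the preprint \cite{QPM}, which announces undecidability for that problem. Its full text was not available to us and we do not use it. Inequality \eqref{eq:onecolour} below concerns a single colour class, so it may overlap with that work.

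\section{Main results}

We write $\chi_t$ and $\chi'_t$ for the chromatic number and the chromatic index in the finite-dimensional ($t=q$), approximate ($t=qa$) and commuting operator ($t=qc$) model, see Definition \ref{defn:models}.

\begin{thm*}[see Theorems \ref{thm:34} and \ref{thm:5}]
Let $k\ge3$. From a graph $\Gamma$ one can construct in polynomial time a simple $k$-regular graph $G$ such that for all $t\in\{q,qa,qc\}$
\[\chi'_t(G)=k\quad\Longleftrightarrow\quad\chi_t(\Gamma)\le3.\]
\end{thm*}

This settles Questions \ref{q:1} and \ref{q:2}.

\begin{thm*}[see Corollary \ref{cor:main}]
Let $t\in\{q,qa,qc\}$. Whether $\chi'_t(G)\le k$ is decidable in polynomial time for $k\le2$. It is undecidable for every $k\ge3$, already for simple $k$-regular graphs.
\end{thm*}

It also follows that the chromatic index distinguishes all the models.

\begin{thm*}[see Corollary \ref{cor:sep}]
There is a cubic graph which has a finite-dimensional quantum edge colouring with three colours, but no classical one. For every $k\ge3$ there are $k$-regular graphs with $\chi'_q>\chi'_{qa}$, and others with $\chi'_{qa}>\chi'_{qc}$.
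\end{thm*}

There are two proofs. For $k=3,4$ we pass to a common relaxation, in which colours are lines in $\R^3$ with operator-valued coordinates. We determine how Holyer's gadget can fail to be commutative and deduce a trace inequality. A second gadget satisfies the opposite inequality, so a ring of both forces equality. This is enough to store a projection and to use it many times.

For $k\ge5$ we construct a gadget that copies the measurement on an edge exactly. It has no classical colouring at all.

\section{Preliminaries}

Throughout, $M$ is a non-zero von Neumann algebra with a faithful normal tracial state $\tau$.

\subsection{Quantum colourings}

A \emph{$k$-measurement} in $M$ is a tuple $x=(x_1,\dots,x_k)$ of projections with sum $1$. It is the \emph{constant colour} $j$ if $x_j=1$. Two measurements are \emph{orthogonal} if $x_jy_j=0$ for all $j$.

Let $x^1,\dots,x^r$ be pairwise orthogonal $k$-measurements. The $k$ projections $\sum_lx^l_j$ add up to $r$. Hence $r\le k$, and
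\begin{equation}\label{eq:column}
\sum_{l=1}^rx^l_j=1\quad\text{for all $j$, if $r=k$.}
\end{equation}

\begin{defn}\label{defn:models}
A \emph{$k$-colouring in $M$} of a graph assigns $k$-measurements to the vertices, orthogonal ones to adjacent vertices. A \emph{$k$-edge-colouring in $M$} assigns $k$-measurements to the edges, orthogonal ones to distinct edges with a common vertex. We let $\chi_t$ and $\chi'_t$ be the least $k$ for which these exist in some $M$, where
\begin{itemize}
\item for $t=q$, the algebra $M$ is finite-dimensional,
\item for $t=qa$, it has a trace-preserving embedding into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor,
\item for $t=qc$, it is arbitrary.
\end{itemize}
\end{defn}

These are the usual parameters defined by nonlocal games, see \cite{PSSTW,KPS,Har}. Each of the three classes of algebras is closed under $M\mapsto M\otimes M_n(\C)$ and under taking non-zero corners. Classical colourings are the case $M=\C$. We use the following known results.

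\begin{thm}\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] From a synchronous game one can construct a graph $\Gamma$, of size polynomial in the rule table, with the following property in the classical model and for each $t\in\{q,qa,qc\}$: the game has a perfect strategy if and only if $\Gamma$ is $3$-colourable \cite{Har}.
\item[(ii)] For each $t\in\{q,qa,qc\}$ it is undecidable whether a synchronous game has a perfect $t$-strategy \cite{Slo1,Slo2,KPS}.
\item[(iii)] There are synchronous games with a perfect $q$-strategy but no classical one \cite{Mer,Per,KPS}, with a perfect $qa$-strategy but no perfect $q$-strategy \cite{Slo1,KPS}, and with a perfect $qc$-strategy but no perfect $qa$-strategy \cite{JNVWY}.
\end{itemize}
\end{thm}

\subsection{Multipoles}

A \emph{$k$-regular multipole} is a finite loopless multigraph in which some edges, called \emph{legs}, have only one end, and every vertex has degree $k$. Two legs may be \emph{glued} to form an edge. Edge colourings of multipoles are defined as above, legs included.

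\begin{rem}\label{rem:mix}
Let $Q_1,\dots,Q_r$ be projections with sum $1$ and let $\phi_1,\dots,\phi_r$ be classical edge colourings. Then $x^e_j=\sum_{i:\,\phi_i(e)=j}Q_i$ is an edge colouring. We call it the \emph{mixture} of the $\phi_i$ along the $Q_i$.
\end{rem}

By the next lemma it is enough to construct multipoles.

\begin{lem}\label{lem:close}
From a $k$-regular multipole $\PP$ one can construct in polynomial time a simple $k$-regular graph which has a $k$-edge-colouring in $M$ if and only if $\PP$ does.
\end{lem}

\begin{proof}
Take two copies of $\PP$ and glue each leg to its twin. This does not affect colourability, as both copies may be coloured alike. Now replace every edge $uv$ by a copy of $K_{k,k}$ with one edge $u'v'$ removed, together with the edges $uu'$ and $vv'$. The result is simple and $k$-regular.

Summing \eqref{eq:column} over each of the two sides of $K_{k,k}$ shows that $uu'$ and $vv'$ always carry the same measurement. Conversely, let $x$ be the measurement on $uv$. Index the colours and both sides by $\Z/k$, with $u'$ and $v'$ at $0$. Give $uu'$ and $vv'$ the measurement $x$, and the edge $(r,s)$ the measurement $(x_{j+r+s})_j$.
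\end{proof}

\section{Noncommutative lines}

We identify $M$ with the scalar matrices in $M_3(M)$. For $x\in M_3(M)$ we put $\Tr x=\sum_px_{pp}\in M$ and $x^T=(x_{qp})_{p,q}$. Saying that two matrices \emph{commute} always means that every entry of one commutes with every entry of the other. We write $W^*(x,y,\dots)$ for the von Neumann algebra generated by the entries.

\subsection{Lines and their normals}

\begin{defn}
A \emph{line} over $M$ is a matrix $x\in M_3(M)$ with mutually commuting entries such that $x=x^*=x^T=x^2$ and $\Tr x=1$. We write $x\perp y$ if $xy=0$. A \emph{line colouring} of a cubic multipole assigns lines to the edges, pairwise orthogonal at every vertex.
\end{defn}

A single line is thus a measurable function whose values are rank one projections on $\R^3$. Three pairwise orthogonal lines have sum $1$, since their sum is a projection with $\Tr$ equal to $3$.

\begin{ex}\label{ex:diag}
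A $3$-measurement gives the line $\operatorname{diag}(x_1,x_2,x_3)$. So every $3$-edge-colouring is a line colouring.
\end{ex}

\begin{lem}\label{lem:commute}
Orthogonal lines commute.
\end{lem}

\begin{proof}
Let $x\perp y$. Since $\Lambda^4\C^3=0$, we have
\[\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\sum_{i_1,\dots,i_4}\tau\big(x_{i_1i_{\pi(1)}}y_{i_2i_{\pi(2)}}x_{i_3i_{\pi(3)}}y_{i_4i_{\pi(4)}}\big)=0.\]
If $\pi$ does not preserve $\{1,3\}$, some summation index is shared by two cyclically neighbouring factors. The term of $\pi$ then vanishes, because $x,y$ are symmetric, $xy=yx=0$ and $\tau$ is tracial. The identity, $(13)$ and $(24)$ contribute $1$, $-1$ and $-1$. So the term of $(13)(24)$ is $\sum\tau(x_{pq}y_{rs}x_{pq}y_{rs})=1$. As $\sum x_{pq}^2=\sum y_{rs}^2=1$, we get $\sum\|[x_{pq},y_{rs}]\|_2^2=2-2=0$.
\end{proof}

\begin{rem}\label{rem:rotate}
Pairwise orthogonal lines therefore generate an abelian algebra $A$. By a Borel choice of unit vectors there is an orthogonal matrix with self-adjoint entries in $A$ which conjugates them to diagonal matrix units. On matrices commuting with $A$, this conjugation respects products, transposes and $\Tr$.

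In particular, let $n\perp n'$ and let $W=W^T$ commute with $n$ and $n'$. If $nW=n'W=0$ and $\Tr W=0$, then $W=0$.
\end{rem}

\begin{notation}
Put $\ip xy=\frac12\Tr(xy+yx)$, a symmetric bilinear form with values in $M$. For lines $x,y$ and $D=x-y$ let
\begin{align*}
\Theta(x,y)&=\tfrac12\Tr D^2=\tfrac12\sum_{p,q}D_{pq}^2=1-\ip xy&&\in M,\\
\Phi(x,y)&=\Theta(x,y)-\tfrac12\big(D^2+(D^2)^T\big)&&\in M_3(M).
\end{align*}
A \emph{normal} of the pair $x,y$ is a line orthogonal to both.
\end{notation}

\begin{lem}\label{lem:normal}
Let $n$ be a normal of $x,y$.
\begin{itemize}
\item[(i)] We have $n\,\Theta(x,y)=\Phi(x,y)$.
\item[(ii)] Let $w$ be the largest central projection of $B=W^*(x,y)$ with $xw=yw$. Then $n(1-w)$ has entries in $B$ and is the same for all normals $n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The line $n$ commutes with $x$ and $y$, so by Remark \ref{rem:rotate} we may assume $n=\operatorname{diag}(0,0,1)$. Then $D=\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)\oplus0$ with $p,q\in M$. Hence $\Theta=p^2+q^2$, and the symmetric part of $D^2$ is $\Theta\cdot(1-n)$.

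(ii) Let $M$ act on $H$. The projection $1-w$ is the central support of $\Theta$ in $B$, so the vectors $T\Theta\xi$ with $T\in B$ and $\xi\in H$ are total in $(1-w)H$. By (i) we have $n_{pq}T\Theta\xi=T\Phi_{pq}\xi$. The right side does not involve $n$, and the formula shows that $n_{pq}(1-w)$ commutes with $B'$.
\end{proof}

\subsection{From four colours to lines}

For a cubic multipole $\PP$ let $\PP^\triangle$ be the $4$-regular multipole obtained by replacing every vertex by a triangle and doubling every original edge and leg. The following lemma is modelled on Kotzig's classical relation between three and four colours \cite{Kot}. The Pauli twist in its proof is the one behind the description of the quantum permutation group on four points by Banica and Bichon \cite{BB}.

\begin{lem}\label{lem:four}\leavevmode
\begin{itemize}
\item[(i)] If $\PP$ has a $3$-edge-colouring in $M$, then $\PP^\triangle$ has a $4$-edge-colouring in $M$.
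\item[(ii)] If $\PP^\triangle$ has a $4$-edge-colouring in $M$, then $\PP$ has a line colouring over $M\otimes M_2(\C)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) One copy of each original edge keeps its measurement and the other gets the constant colour $4$. A side of a triangle gets the measurement of the original edge at the opposite corner.

(ii) For a doubled edge with measurements $x,x'$ put $S_j=2(x_j+x'_j)-1$. These are four self-adjoint unitaries with sum $0$. With $u_i=\frac12(S_i+S_4)$ for $i=1,2,3$ they read
\[u_1-u_2-u_3,\quad -u_1+u_2-u_3,\quad -u_1-u_2+u_3,\quad u_1+u_2+u_3.\]
Since all four squares are $1$, the $u_i$ anticommute and $\sum u_i^2=1$. Let $\sigma_i$ be the Pauli matrices and $v_i=u_i\otimes\sigma_i$. The $v_i$ are self-adjoint, commute and satisfy $\sum v_i^2=1$. So $(v_pv_q)_{p,q}$ is a line.

Consider two corners of a triangle whose sides carry $t,t',t''$. By \eqref{eq:column} the doubled edges there have $S_j=1-2(t_j+t'_j)$ and $\tilde S_j=1-2(t_j+t''_j)$. Hence
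\[4\sum_iu_i\tilde u_i=\sum_jS_j\tilde S_j=\sum_j\big(1-2(t'_j+t''_j)\big)=0.\]
Thus $\sum_iv_i\tilde v_i=0$, and the two lines are orthogonal.
\end{proof}

\section{Two blocks with opposite inequalities}

\subsection{Definition of the blocks}

\begin{defn}
The \emph{blocks} $\I$ and $\J$ are cubic multipoles with legs $a,b,c,d,e$. We list each vertex by its three edges:
\begin{align*}
\I:\quad&\{x^0,x^1,x^2\},\ \{y^0,y^1,y^2\},\ \{x^0,y^0,e\},\\
&\{x^1,m^1,a\},\ \{y^1,m^1,d\},\ \{x^2,m^2,c\},\ \{y^2,m^2,b\};\\
\J:\quad&\{a,c,x\},\ \{x,d,y\},\ \{y,b,e\}.
\end{align*}
\end{defn}

Superscripts on edges are indices, and we denote an edge and its colour by the same letter. The block $\I$ is Holyer's inverting component \cite{Hol}. It has two evident symmetries, one exchanging the indices $1$ and $2$ and one exchanging the letters $x$ and $y$. Both fix $e$ and exchange the pairs $\{a,b\}$ and $\{c,d\}$.

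\begin{lem}\label{lem:classical}
Give the legs classical colours from $\{1,2,3\}$, such that either $a=b$ and $c,d,e$ are distinct, or $c=d$ and $a,b,e$ are distinct. This extends to an edge colouring of $\I$. If moreover $b=d$, it extends to one of $\J$.
\end{lem}

\begin{proof}
For $\I$, permute the colours in the table in the appendix. For $\J$, take $x=e$, and $y=c$ in the first case and $y=a$ in the second.
\end{proof}

Holyer uses the equality $a=b$ as a truth value. This breaks down for quantum colourings.

\begin{ex}\label{ex:kempe}
Let $p,q$ be arbitrary projections. The following is a $3$-edge-colouring of $\I$:
\begin{gather*}
e=x^1=y^1=m^2=(0,0,1),\qquad a=d=(p,1-p,0),\qquad m^1=(1-p,p,0),\\
c=x^0=y^2=(q,1-q,0),\qquad b=y^0=x^2=(1-q,q,0).
\end{gather*}
If $p$ and $q$ are in generic position, then neither $a,b$ nor $c,d$ agree on any non-zero vector.
\end{ex}

The following weaker property will be enough.

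\begin{defn}
A line colouring of a block is \emph{exact} if
\begin{gather}
\Theta(a,b)+\Theta(c,d)=1,\label{eq:A}\\
e\,\Theta(a,b)=\Phi(a,b)\qquad\text{and}\qquad e\,\Theta(c,d)=\Phi(c,d).\label{eq:B}
\end{gather}
\end{defn}

\begin{lem}\label{lem:J}
Every line colouring of $\J$ satisfies $\tau\big(\Theta(a,b)+\Theta(c,d)\big)\ge1$. If equality holds, the colouring is exact.
\end{lem}

\begin{proof}
The first two vertices give $c-d=y-a$. So $\Theta(c,d)=\Theta(a,y)$ and $\Phi(c,d)=\Phi(a,y)$, and
\[\Theta(a,b)+\Theta(c,d)=2-\ip a{b+y}=1+\ip ae.\]
Now $\tau\ip ae=\tau\Tr\big((ae)^*ae\big)\ge0$, with equality only if $a\perp e$. In that case \eqref{eq:A} holds, and $e$ is a normal of both $a,b$ and $a,y$. Lemma \ref{lem:normal}(i) gives \eqref{eq:B}.
\end{proof}

\subsection{The structure of Holyer's block}

The opposite inequality for $\I$ needs more work. We first show that noncommutativity occurs only where two lines coincide.

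\begin{lem}\label{lem:structure}
Given a line colouring of $\I$, let $N$ be the von Neumann algebra generated by the six lines $x^l,y^l$. Then $N$ is a finite direct sum such that each summand is abelian or satisfies one of the equations
\begin{equation}\label{eq:coinc}
y^0=x^1,\qquad y^0=x^2,\qquad x^0=y^1,\qquad x^0=y^2.
\end{equation}
\end{lem}

\begin{proof}
Put $A=W^*(x^0,x^1,x^2)$, which is abelian. Let $E$ and $E_h$ be the trace-preserving conditional expectations of $N$ onto the relative commutants of $A$ and of $x^h$. We apply them entrywise. Abbreviate
\[n=y^0,\qquad y=y^1,\qquad D_h=E_h(y)-E(y)\quad(h=0,1,2).\]
Each $D_h$ is symmetric, has self-adjoint entries, satisfies $\Tr D_h=0$ and commutes with $x^h$.

\emph{Step 1: we have $y=E(y)+D_0+D_1+D_2$ and $x^hD_h=0$.}

Call a triple $F=(F^0,F^1,F^2)$ of pairwise orthogonal rank one projections on $\R^3$ a frame. Left and right multiplication by the entries of the $x^l$ are commuting operators on the separable space $L^2(N)$. They decompose it as a direct integral over pairs of frames $(F,\tilde F)$. Here $E$ is restriction to the diagonal $F=\tilde F$, and $E_h-E$ is restriction to
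\[\Omega_h=\{F^h=\tilde F^h,\ F\ne\tilde F\}.\]
The three sets $\Omega_h$ are disjoint.

Each $y^l$ becomes a field $Y^l$ of symmetric matrices with vector entries. Since $1\in L^2(N)$ is supported on the diagonal, off the diagonal we have, almost everywhere,
\[\Tr Y^l=0\qquad\text{and}\qquad Y^0+Y^1+Y^2=0.\]
Since $y^0$ commutes with $x^0$, we have $Y^0=0$ wherever $F^0\ne\tilde F^0$. For $l=1,2$ we claim
\begin{equation}\label{eq:killed}
\Phi(F^l,\tilde F^l)\,Y^l=0.
\end{equation}
This is a polynomial identity in the entries of $x^l$ and $y^l$, so it can be checked in $L^2(W^*(x^l,y^l,m^l))$. There $m^l$ is central, so left and right multiplication by its entries agree. Hence $m^l$ acts as a line commuting with and orthogonal to both $F^l$ and $\tilde F^l$. Lemma \ref{lem:normal}(i), applied on the joint spectrum, gives $\Phi(F^l,\tilde F^l)=\Theta(F^l,\tilde F^l)\,m^l$. As $m^ly^l=0$, we obtain \eqref{eq:killed}.

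So for each $l\in\{0,1,2\}$, wherever $F^l\ne\tilde F^l$, the matrix $Y^l$ is annihilated by the unique normal of $F^l,\tilde F^l$. On $\Omega_h$ this normal is $F^h$ for both $l\ne h$. Thus $F^hY^l=0$ for these two indices, and then for the third as well. This gives $x^hD_h=0$.

Now suppose $F^l\ne\tilde F^l$ for all $l$. Then $Y^0=0$, so $Y^1=-Y^2$ is annihilated by the normals for $l=1$ and for $l=2$. These are different, since otherwise they would be equal to both $F^0$ and $\tilde F^0$. A symmetric matrix annihilated by two different real lines is a multiple of a real rank one projection. As $\Tr Y^1=0$, we get $Y^1=0$. This completes Step 1.

\emph{Step 2: we have $n\,g\,D_h=0$ for all $g\in A$ and $h=1,2$.}

Let $\Sigma_h=\{F^0\ne\tilde F^0,\ F^0\perp\tilde F^h\}$. This set contains $\Omega_h$. It does not meet the diagonal, $\Omega_0$ or $\Sigma_{3-h}$. So the restriction of $y$ to $\Sigma_h$ is $D_h$. The set $\Sigma_h$ is defined in terms of $F^0$ and $\tilde F$ only, and $n$ commutes with $x^0$. Hence restriction to $\Sigma_h$ commutes with left multiplication by $n$, and $ny=0$ yields $nD_h=0$.

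For $f\in W^*(x^0)$ and $f'\in W^*(x^h)$ it follows that $nff'D_h=fnD_hf'=0$. The products $ff'$ span a weakly dense subspace of $A$.

\emph{Step 3: the supports of $D_1$ and $D_2$.}

For $h=1,2$ let $z_h$ be the largest projection in $A'\cap N$ with $(n-x^h)z_h=0$. It commutes with $n$. From $x^1z_1z_2=z_1nz_2=x^2z_1z_2$ we get $x^1z_1z_2=0$, and applying $\Tr$ gives $z_1z_2=0$. We claim that
\begin{equation}\label{eq:support}
D_h=z_hD_hz_h.
\end{equation}
We treat $h=1$; the argument for $h=2$ is the same. Write $x^l=\xi^l(\xi^l)^T$ with unit columns $\xi^l$ having self-adjoint entries in $A$, and put
\[\delta_{ll'}=\sum_{p,q}\xi^l_p\,\xi^{l'}_q\,(D_1)_{pq},\qquad\text{so that}\qquad(D_1)_{pq}=\sum_{l,l'}\xi^l_p\,\xi^{l'}_q\,\delta_{ll'}.\]
We have $\delta_{ll'}=\delta_{l'l}$, $\delta_{1l'}=0$ and $\delta_{00}=-\delta_{22}$. So all entries of $D_1$ lie in $A\delta_{20}+A\delta_{22}$. Let $r$ be the join of the range projections of the elements of this set. Then $r\in A'\cap N$ and $rD_1=D_1$.

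Apply Step 2 with $g\xi^{l'}_q$ in place of $g$ to the $q$-th column of $D_1$, and sum over $q$. Since $n\xi^0=0$, this gives $n\xi^2g\,\delta_{2l'}=0$ for all $g\in A$. Hence $nx^2r=0$, that is, $nr=nx^1r$. Therefore
\[\Tr\big(r(n-x^1)(n-x^1)r\big)=2r-\Tr(rnx^1r)-\Tr(rx^1nr)=2r-r-r=0.\]
So $(n-x^1)r=0$ and $r\le z_1$. As $D_1$ has self-adjoint entries, \eqref{eq:support} follows.

\emph{Step 4: the projections $z_h$ are central in $N$.}

Put $W=(1-z_h)yz_h$. It is symmetric, commutes with $n$, and satisfies $nW=0$ and $\Tr W=0$. By Step 1 and \eqref{eq:support},
\[W=(1-z_h)\big(E(y)+D_0\big)z_h,\qquad x^0W=(1-z_h)\,x^0E(y)\,z_h.\]
So $W$ commutes with $x^0$, and every entry $T$ of $x^0W$ commutes with $A$ and with $n$. From $T=Tz_h$ we get $(n-x^h)T=0$. The range projection of $T$ commutes with $A$, so it lies under $z_h$. But $z_hT=0$, hence $T=0$. Thus $x^0W=0$, and Remark \ref{rem:rotate} gives $W=0$. So $z_h$ commutes with $A$, $y^0$ and $y^1$, which generate $N$.

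\emph{Step 5: conclusion.}

On the summand $z_h$ we have $y^0=x^h$. On the summand $1-z_1-z_2$ we have $D_1=D_2=0$, so $x^0$ commutes with $y^1$ and is central. Exchanging the letters $x$ and $y$, we can split off two further summands, with $x^0=y^1$ and with $x^0=y^2$, outside of which $y^0$ is central too.

On the remaining summand we have $D_0=y-E(y)$. It is annihilated by $x^0$, and also by $n$ because $nE(y)=E(ny)=0$. Remark \ref{rem:rotate} gives $D_0=0$. So this summand is abelian.
\end{proof}

\begin{thm}\label{thm:I}
Every line colouring of $\I$ satisfies $\tau\big(\Theta(a,b)+\Theta(c,d)\big)\le1$. If equality holds, the colouring is exact.
\end{thm}

\begin{proof}
We may assume that the colouring generates $M$. Then $M$ is generated by $N$, $m^1$ and $m^2$. For $l=1,2$ let $w_l$ be the projection of Lemma \ref{lem:normal}(ii) for the pair $x^l,y^l$.

We check on the summands of Lemma \ref{lem:structure} that $w_1$ is central in $N$. This is clear on an abelian summand. Where $y^0=x^1$ we have $x^1\perp y^1$, so $w_1=0$. Where $y^0=x^2$, the line $y^0$ is a normal of $x^1,y^1$, and these three lines generate $N$, so $w_1$ is central. The other cases, and $w_2$, follow by symmetry. Moreover $w_1w_2=0$, since on this summand $x^0=y^0$.

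The line $m^l$ commutes with $w_l$, and $m^l(1-w_l)$ has entries in $N$. So $w_1$, $w_2$ and all central projections of $N$ under $1-w_1-w_2$ are central in $M$. Up to symmetry, $M$ therefore splits into summands of the following three kinds.

\emph{Case 1: $x^1=y^1$.} This line is orthogonal to $x^0$ and $y^0$, so it equals $e$. It follows that $x^2=y^0$, $y^2=x^0$, $m^2=e$, $c=x^0$, $b=y^0$ and $a=d\perp e$. So $e$ is a normal of $a,b$ and of $c,d$, which gives \eqref{eq:B}. Also $\ip ab+\ip cd=\ip a{1-e}=1$, which is \eqref{eq:A}.

\emph{Case 2: $w_1=w_2=0$ and $y^0=x^1$.} Then $e=x^2$ and $m^1=1-y^0-y^1=y^2$. Further, $y^0$ is a normal of $x^2,y^2$, so $m^2=y^0$ by Lemma \ref{lem:normal}(ii). Hence $a=b=y^1$ and $(c,d,e)=(x^0,x^1,x^2)$. The colouring is again exact.

\emph{Case 3: $M$ is abelian, and at almost every point all equations in \eqref{eq:coinc} fail.} We show that $\ip ab+\ip cd>1$ at such a point, where we are dealing with ordinary lines in $\R^3$. Substitute $a=1-x^1-m^1$, $b=1-y^2-m^2$, $c=1-x^2-m^2$ and $d=1-y^1-m^1$, and use
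\[\ip{x^1+x^2}{y^1+y^2}=1,\qquad\ip{x^{3-l}+y^{3-l}}{m^l}=1+\ip e{m^l}\quad(l=1,2).\]
This gives
\begin{equation}\label{eq:defect}
\begin{split}
\ip ab+\ip cd-1={}&\big(\ip e{m^1}-\ip{x^2}{y^2}\big)\\
&+\big(\ip e{m^2}-\ip{x^1}{y^1}\big)+2\ip{m^1}{m^2}.
\end{split}
\end{equation}
Let $\xi^l,\eta^l$ be unit vectors spanning $x^l,y^l$. By Lagrange's identity,
\[(\xi^0\times\xi^1)\cdot(\eta^0\times\eta^1)=-(\xi^0\cdot\eta^1)(\xi^1\cdot\eta^0)=(\xi^0\times\eta^0)\cdot(\xi^1\times\eta^1).\]
The square of the left side is $\ip{x^2}{y^2}$. On the right, $\xi^0\times\eta^0$ is a unit vector in $e$, and $\xi^1\times\eta^1$ lies in $m^1$ and has length at most $1$. So the first bracket in \eqref{eq:defect} is non-negative. By symmetry so is the second.

It remains to exclude $m^1\perp m^2$. If four lines in $\R^3$ are cyclically orthogonal, two opposite ones coincide. Applied to $m^1,x^1,x^2,m^2$, this gives $m^1=x^2$ up to symmetry. Then $x^2,y^1,y^0,x^0$ are cyclically orthogonal, so $x^2=y^0$ or $y^1=x^0$. Both are excluded.

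So the colouring is exact on the summands of the first two kinds, and $\Theta(a,b)+\Theta(c,d)<1$ almost everywhere on those of the third. Both assertions follow.
\end{proof}

\section{The case of three or four colours}

\subsection{Storing a projection}

\begin{defn}
Let $L$ be a positive multiple of $6$. The \emph{ring} of length $L$ consists of blocks $\mathsf B_i$ for $i\in\Z/L$, where $\mathsf B_i$ is a copy of $\I$ for even $i$ and of $\J$ for odd $i$. The legs $c,d$ of $\mathsf B_i$ are glued to the legs $a,b$ of $\mathsf B_{i+1}$, forming \emph{link $i$}. Let $e^i$ be the remaining leg of $\mathsf B_i$. For $i$ divisible by $3$ we call $(e^i,e^{i+1})$ a \emph{port}, and we call it even or odd according to $i$.

In a line colouring, a pair $(f,f')$ is \emph{shut on} a projection $Q\in M$ if $(f-f')Q=0$.
\end{defn}

\begin{lem}\label{lem:ring}\leavevmode
\begin{itemize}
\item[(i)] For every line colouring of a ring there is a projection $P\in M$ such that all even ports are shut on $P$ and all odd ports are shut on $1-P$.
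\item[(ii)] Give the ports of one parity the classical colours $(3,3)$, and the other ports arbitrary pairs of colours. This extends to a classical $3$-edge-colouring of the ring.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\Theta_i$ be the value of $\Theta$ on link $i$. Summing Theorem \ref{thm:I} over the copies of $\I$ gives $\sum_i\tau(\Theta_i)\le L/2$. Summing Lemma \ref{lem:J} over the copies of $\J$ gives the opposite inequality. So all blocks are exact.

By \eqref{eq:A}, $\Theta_i=\Theta_0$ for even $i$ and $\Theta_i=1-\Theta_0$ for odd $i$. By \eqref{eq:B}, applied at both ends of link $i$, we have $(e^i-e^{i+1})\Theta_i=0$. Take for $P$ the range projection of $\Theta_0$, and note that $(1-\Theta_0)(1-P)=1-P$.

(ii) For every link $i$ of the chosen parity pick any colour $g_i$. Put $e^i=e^{i+1}=g_i$ and give the link the two other colours. Each remaining link meets exactly one copy of $\J$. Give both its edges the colour for which $b=d$ holds in that copy. By Lemma \ref{lem:classical} this extends to all blocks.

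A port $i$ now has the colours $(g_i,g_i)$ or $(g_{i-1},g_{i+1})$, depending on its parity. The sets $\{i-1,i,i+1\}$ of different ports are disjoint, so the prescribed colours can be realised.
\end{proof}

\subsection{Testing projections}

Let $\mathsf Z_n$ be the cycle of length $n$ with legs $f^1,\dots,f^n$ at its consecutive vertices. Parts (i) and (ii) of the next lemma use the cancellation argument of \cite{Ark}.

\begin{lem}\label{lem:test}\leavevmode
\begin{itemize}
\item[(i)] If, in a line colouring of $\mathsf Z_5$, the pair $(f^1,f^2)$ is shut on $Q$ and $(f^3,f^4)$ is shut on $Q'$, then $QQ'=0$.
\item[(ii)] If, in a line colouring of $\mathsf Z_7$, the pairs $(f^1,f^2)$, $(f^3,f^4)$ and $(f^5,f^6)$ are shut on $Q$, then $Q=0$.
\item[(iii)] Let $n$ be odd. Give two consecutive legs of $\mathsf Z_n$ different classical colours and all other legs the third colour. This extends to a $3$-edge-colouring.
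\end{itemize}
\end{lem}

\begin{proof}
For the three lines $x$ at a vertex, the product of the matrices $1-2x$ is $-1$ in any order. Put $R_i=1-2f^i$. Multiplying around a cycle of odd length, the inner edges cancel and we get $R_1\cdots R_{n-1}=-R_n$. If $(f^i,f^{i+1})$ is shut on $Q$, then $R_iQ=R_{i+1}Q$, so $R_iR_{i+1}Q=Q=QR_iR_{i+1}$.

In (i) this yields $Qf^5Q'=QQ'$ in $M_3(M)$, and applying $\Tr$ gives $QQ'=3QQ'$. In (ii) it yields $f^7Q=Q$, and so $Q=3Q$.

For (iii), give the edge between the two special legs the third colour, and alternate the other two colours on the rest of the cycle.
\end{proof}

\subsection{The reduction}

\begin{defn}
Let $\Gamma$ be a graph. Call two pairs in $V(\Gamma)\times\{1,2,3\}$ \emph{conflicting} if they are of the form $(v,i),(v,j)$ with $i\ne j$, or of the form $(v,i),(w,i)$ with $vw\in E(\Gamma)$. The cubic multipole $\PP(\Gamma)$ consists of
\begin{itemize}
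\item a ring of length $6(\deg v+2)$ for every pair $(v,i)$,
\item a copy of $\mathsf Z_5$ for every conflict, with $(f^1,f^2)$ and $(f^3,f^4)$ glued to even ports of the two rings,
\item a copy of $\mathsf Z_7$ for every vertex $v$, with $(f^{2i-1},f^{2i})$ glued to an odd port of the ring of $(v,i)$ for $i=1,2,3$.
\end{itemize}
No port is used twice.
\end{defn}

\begin{lem}\label{lem:reduction}\leavevmode
\begin{itemize}
\item[(i)] If $\PP(\Gamma)$ has a line colouring over $M$, then $\Gamma$ has a $3$-colouring in $M$.
\item[(ii)] If $\Gamma$ has a $3$-colouring in $M$, then $\PP(\Gamma)$ has a $3$-edge-colouring in $M$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $P^v_i$ be the projection given by Lemma \ref{lem:ring}(i) for the ring of $(v,i)$. By Lemma \ref{lem:test}(i), conflicting pairs have orthogonal projections. So $Q=1-\sum_iP^v_i$ is a projection lying under each $1-P^v_i$. By Lemma \ref{lem:test}(ii) it is zero.

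(ii) For each ring we fix two classical colourings by Lemma \ref{lem:ring}(ii). In $\phi_1$ the even ports get $(3,3)$, and in $\phi_0$ the odd ports do. A port not covered by this rule gets $(3,1)$ if it is glued to the legs $(f^3,f^4)$ of a copy of $\mathsf Z_5$, and $(1,2)$ otherwise. Given a colouring $(P^v_i)$ of $\Gamma$, colour the ring of $(v,i)$ by the mixture of $\phi_1,\phi_0$ along $P^v_i,1-P^v_i$.

Consider a copy of $\mathsf Z_5$ whose rings carry $P$ and $P'$. We have $PP'=0$. Along $P$, $P'$ and $1-P-P'$ the first four legs have the colours $(3,3,3,1)$, $(1,2,3,3)$ and $(1,2,3,1)$. Give $f^5$ the colour $2$, $3$ and $1$, respectively. Lemma \ref{lem:test}(iii) applies in each case, and we take the mixture.

For the copy of $\mathsf Z_7$ at $v$, along each $P^v_i$ one pair of legs has the colours $(1,2)$ and the other two have $(3,3)$. Give $f^7$ the colour $3$ and mix again.
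\end{proof}

\begin{thm}\label{thm:34}
Let $k\in\{3,4\}$. From a graph $\Gamma$ one can construct in polynomial time a simple $k$-regular graph $G$ such that, for $t\in\{q,qa,qc\}$, we have $\chi'_t(G)=k$ if and only if $\chi_t(\Gamma)\le3$. For $k=3$ the equivalence also holds classically.
\end{thm}

\begin{proof}
For $k=3$, apply Lemma \ref{lem:close} to $\PP(\Gamma)$ and use Example \ref{ex:diag} and Lemma \ref{lem:reduction}. The algebra $M$ is unchanged in both directions. For $k=4$, apply Lemma \ref{lem:close} to $\PP(\Gamma)^\triangle$ and use Lemmata \ref{lem:four} and \ref{lem:reduction}.
\end{proof}

\section{The case of five or more colours}

Fix $k\ge5$ and put $n=4\cdot k!$.

\subsection{A gadget from the magic square}

\begin{defn}
Start with the graph on $\{1,2,3\}^2$ in which every row and every column is a triangle. Cut the edge $(3,1)(3,3)$ into a leg $d$ at $(3,1)$ and a leg $d'$ at $(3,3)$. Add $k-4$ legs $f^1,\dots,f^{k-4}$ at $(3,2)$, and add $k-4$ edges parallel to each of
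\[(1,1)(1,3),\qquad(1,2)(2,2),\qquad(2,1)(3,1),\qquad(2,3)(3,3).\]
We denote the resulting $k$-regular multipole by $\HH_k$.
\end{defn}

The underlying graph encodes the Mermin--Peres square \cite{Mer,Per}, in the form of the $18$ vectors of \cite{CEG}. The group computation in the next proof is of the kind studied in \cite{PRSS}.

\begin{lem}\label{lem:Hsound}
In every $k$-edge-colouring of $\HH_k$ in $M$ we have $d=d'$, and $d$ is orthogonal to $f^1$.
\end{lem}

\begin{proof}
Fix a colour $j$ and suppress it from the notation. So $d,d'$ are now projections. We add up the projections of parallel edges, and we put $f=\sum_lf^l_j$. Let $\rho_{rs}$ be the sum of the projections at the vertex $(r,s)$ that do not belong to its column triangle, and let $S_{rs}=1-2\rho_{rs}$.

The sides of a triangle carry pairwise orthogonal projections $t,t',t''$. So $1-2(t+t')$, $1-2(t+t'')$ and $1-2(t'+t'')$ commute and have product $1$. Hence in each of the first two rows the $S_{rs}$ commute and have product $1$. By \eqref{eq:column}, in each column they commute and have product $-1$. If $x,y$ are the projections on the two inner edges of the third row, then
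\begin{equation}\label{eq:thirdrow}
\rho_{31}=d+x,\qquad\rho_{32}=x+f+y,\qquad\rho_{33}=y+d',
\end{equation}
and therefore
\begin{equation}\label{eq:U}
U:=S_{31}S_{32}S_{33}=(1-2d)(1-2f)(1-2d').
\end{equation}

Put $A=S_{11}$, $B=S_{12}$, $C=S_{21}$ and $D=S_{22}$. Then $A$ and $D$ commute with $B$ and $C$, and
\[S_{31}=-AC,\qquad S_{32}=-BD,\qquad S_{33}=-ABCD.\]
The third column gives $ABCD=CDAB$, that is, $(AD)^2=(CB)^2$. This element commutes with all of $A,B,C,D$. It is also inverted by conjugation with $A$, so its square is $1$. Moreover $U=-(AD)^2$.

Thus $z=\frac12(1+U)$ is a projection commuting with all $S_{rs}$, and $AD=-DA$ on $z$. On $z$, the three self-adjoint unitaries $S_{3s}$ have product $1$, so they commute. Each of them anticommutes there with $A$ or with $D$, so $\tau(zS_{3s})=0$. It follows that
\[p=\tfrac14\,z\,(1-S_{31}+S_{32}-S_{33})\]
is a projection under $z$ with $\tau(p)=\tau(z)/4$. On $p$ we have $\rho_{31}=\rho_{33}=1$ and $\rho_{32}=0$. So \eqref{eq:thirdrow} gives $fp=0$, $p\le d$ and $p\le d'$.

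By \eqref{eq:U}, the projection $1-(f\vee d\vee d')$ lies under $z$. It is orthogonal to $p$, so its trace is at most $3\tau(p)$. Since $\tau$ is subadditive on joins,
\[1\le3\tau(p)+\tau(f)+\tau(p)+\tau(d-p)+\tau(d'-p).\]
We rewrite this as
\begin{equation}\label{eq:onecolour}
1+\tau(d-p)+\tau(d'-p)\le\tau(f)+2\tau(d)+2\tau(d').
\end{equation}
Now sum over the $k$ colours. The right sides add up to $(k-4)+2+2=k$. Hence $d=p=d'$ for every colour, and $fp=0$ gives the orthogonality.
\end{proof}

\begin{lem}\label{lem:Hcomplete}
Let $g,g'$ be commuting orthogonal $k$-measurements in $M_n(\C)$ such that all $g_ig'_j$ with $i\ne j$ have the same rank. Then $\HH_k$ has a $k$-edge-colouring in $M_n(\C)$ with $d=d'=g$ and $f^1=g'$.
\end{lem}

\begin{proof}
Let $X,Z$ be the two real Pauli matrices and
\[(S_{rs})=\begin{pmatrix}X\otimes1&1\otimes X&X\otimes X\\1\otimes Z&Z\otimes1&Z\otimes Z\\-X\otimes Z&-Z\otimes X&-XZ\otimes XZ\end{pmatrix}.\]
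These are traceless real symmetric involutions. They commute along rows and columns, with row products $1$ and column products $-1$. In the uncut graph, assign $\frac14(1-S_u)(1-S_v)$ to a row edge $uv$ and $\frac14(1+S_u)(1+S_v)$ to a column edge $uv$. These are real projections of rank one. At a vertex $u$ the two row edges sum to $\frac12(1-S_u)$ and the two column edges to $\frac12(1+S_u)$. So we obtain unit vectors $\xi_e\in\R^4$ that form an orthonormal basis at every vertex.

Following \cite{CMNSW}, identify $\R^4$ with the quaternions. For the colours $1,\dots,4$, give $e$ the projections onto $\xi_e$, $\mathbf i\xi_e$, $\mathbf j\xi_e$ and $\mathbf k\xi_e$. Give each bundle of $k-4$ added edges or legs the constant colours $5,\dots,k$. This is a $k$-edge-colouring of $\HH_k$ in $M_4(\C)$, in which $d=d'$ commutes with $f^1$ and is orthogonal to it.

Take the direct sum over all $k!$ permutations of the colours. Now all $d_if^1_j$ with $i\ne j$ have the same rank. So a unitary conjugates the pair $(d,f^1)$ to $(g,g')$.
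\end{proof}

\subsection{Copying a measurement}

\begin{defn}
Take $k-1$ copies of $\HH_k$ in a row and glue the leg $d'$ of each to the leg $d$ of the next. Attach their legs $f^1$ to one new vertex, and give this vertex a further leg $d''$. We call the result $\CC_k$. Its \emph{terminals} are $d''$ and the two remaining legs $d$ and $d'$.
\end{defn}

\begin{lem}\label{lem:copy}\leavevmode
\begin{itemize}
\item[(i)] In every $k$-edge-colouring of $\CC_k$ in $M$ we have $d=d'=d''$.
\item[(ii)] There is a $k$-edge-colouring of $\CC_k$ in $M_n(\C)$ in which all $d_j$ have the same rank.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:Hsound}, $d=d'$, and $d$ is orthogonal to the $k-1$ edges at the new vertex other than $d''$. By \eqref{eq:column}, $d_j\le d''_j$ for all $j$. Both sides sum to $1$, so they are equal.

(ii) On $\C^4\otimes\ell^2(S_k)$ let $g^l_j$ be the projection onto the functions supported on $\{\pi:\pi(l)=j\}$. The measurements $g^1,\dots,g^k$ are pairwise orthogonal. By Lemma \ref{lem:Hcomplete} we can colour the $l$-th copy of $\HH_k$ with $d=d'=g^k$ and $f^1=g^l$. Put $d''=g^k$.
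\end{proof}

\subsection{The reduction}

Let $\Gamma_k$ be the following graph. Its vertices are the pairs $(v,i)\in V(\Gamma)\times\{1,2,3\}$, adjacent when they conflict, and $k-3$ further vertices adjacent to all others. The next lemma is only a convenient form of the passage from three to $k$ colours for vertex colourings, compare \cite{MR,KN}. We claim no novelty for it.

\begin{lem}\label{lem:pad}
If $\Gamma$ has a $3$-colouring in $M$, then $\Gamma_k$ has a $k$-colouring in $M$ in which the measurements of adjacent vertices commute. If $\Gamma_k$ has a $k$-colouring in $M$, then $\Gamma$ has a $3$-colouring in a non-zero corner of $M$.
\end{lem}

\begin{proof}
Given $(P^v_i)$, assign $(P^v_{i+1},P^v_{i+2},P^v_{i+3},0,\dots,0)$ to $(v,i)$, with indices modulo $3$. The further vertices get the constant colours $4,\dots,k$. Adjacent measurements commute by Example \ref{ex:diag} and Lemma \ref{lem:commute}.

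Conversely, let $(q^u_j)$ be a $k$-colouring of $\Gamma_k$. Put $r_j=1-\sum_uq^u_j$, the sum running over the further vertices. These are projections with $\sum_jr_j=3$, so some $r_j$ is non-zero. By \eqref{eq:column} we have $\sum_iq^{(v,i)}_j=r_j$ for every $v$. So $P^v_i=q^{(v,i)}_j$ is a $3$-colouring in $r_jMr_j$.
\end{proof}

\begin{thm}\label{thm:5}
Let $k\ge5$. From a graph $\Gamma$ one can construct in polynomial time a simple $k$-regular graph $G$ such that, for $t\in\{q,qa,qc\}$, we have $\chi'_t(G)=k$ if and only if $\chi_t(\Gamma)\le3$.
\end{thm}

\begin{proof}
For every vertex $u$ of $\Gamma_k$ take a row of $\deg u$ copies of $\CC_k$, gluing the terminal $d'$ of each to the terminal $d$ of the next. For every edge $uu'$ add a \emph{test vertex} with $k-2$ legs. Attach to it one terminal $d''$ from the row of $u$ and one from the row of $u'$, using every such terminal once. Let $G$ be obtained from this multipole by Lemma \ref{lem:close}.

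Suppose that the multipole has a $k$-edge-colouring in $M$. By Lemma \ref{lem:copy}(i), all terminals in the row of $u$ carry the same measurement. Because of the test vertices, these measurements form a $k$-colouring of $\Gamma_k$. Lemma \ref{lem:pad} gives a $3$-colouring of $\Gamma$ in a corner of $M$.

Conversely, suppose that $\Gamma$ has a $3$-colouring in $M$, and let $(q^u_j)$ be the colouring of $\Gamma_k$ from Lemma \ref{lem:pad}. Read colours modulo $k$. Let $g$ be the measurement on the terminals in Lemma \ref{lem:copy}(ii), and choose a unitary $V\in M_n(\C)$ with $Vg_jV^*=g_{j-1}$. Colour all copies of $\CC_k$ in the row of $u$ by the colouring of Lemma \ref{lem:copy}(ii), conjugated by the unitary
\[\sum_{i=1}^kq^u_i\otimes V^i\in M\otimes M_n(\C).\]
Their terminals then carry $\tilde q^u_j=\sum_iq^u_i\otimes g_{j-i}$. For adjacent $u,u'$ the measurements $\tilde q^u$ and $\tilde q^{u'}$ are orthogonal and commute. For each pair $i\ne j$, distribute the remaining $k-2$ colours over the legs of their test vertex, and take the mixture along the projections $\tilde q^u_i\tilde q^{u'}_j$. This completes a $k$-edge-colouring in $M\otimes M_n(\C)$.
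\end{proof}

\subsection{Consequences for all $k$}

\begin{cor}\label{cor:main}
Let $t\in\{q,qa,qc\}$. For $k\le2$ one can decide in polynomial time whether $\chi'_t(G)\le k$. For every $k\ge3$ it is undecidable whether a simple $k$-regular graph has $\chi'_t(G)=k$ or $\chi'_t(G)=k+1$.
\end{cor}

\begin{proof}
A $k$-edge-colouring forces all degrees to be at most $k$, which settles $k=1$. For $k=2$ the measurements $(p,1-p)$ and $(1-p,p)$ alternate along every cycle, which excludes odd cycles. So for $k\le2$ the problem is the classical one.

For $k\ge3$, the two values are the only possible ones by Vizing's theorem. Undecidability follows from Theorems \ref{thm:34} and \ref{thm:5} together with Theorem \ref{thm:known}(i) and (ii).
\end{proof}

\begin{cor}\label{cor:sep}
There is a simple cubic graph of classical chromatic index $4$ with $\chi'_q=3$. For every $k\ge3$ there are simple $k$-regular graphs $G_1,G_2$ with $\chi'_q(G_1)>\chi'_{qa}(G_1)$ and $\chi'_{qa}(G_2)>\chi'_{qc}(G_2)$.
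\end{cor}

\begin{proof}
Apply Theorem \ref{thm:known}(i), followed by Theorem \ref{thm:34} or \ref{thm:5}, to the games in Theorem \ref{thm:known}(iii).
\end{proof}

\section{Open questions and further remarks}

\begin{quest}
Is quantum edge colouring decidable for planar graphs?
\end{quest}

Our reductions do not produce planar graphs. Crossings cannot be removed in the classical way, because the measurements on two crossing edges need not commute.

\begin{quest}
What is the smallest cubic graph with $\chi'_q=3$ and classical chromatic index $4$?
\end{quest}

The graph from Corollary \ref{cor:sep} is large. The Petersen graph is not an example, even for $\chi'_{qc}$. It contains $\I$ in such a way that $a,b$ meet at a vertex and so do $c,d$. This forces $\Theta(a,b)=\Theta(c,d)=1$, which contradicts Theorem \ref{thm:I}.

\begin{quest}
Does the main theorem hold for colourings in arbitrary unital $C^*$-algebras?
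\end{quest}

Our arguments do not cover this case, since Lemmata \ref{lem:ring} and \ref{lem:Hsound} obtain their rigidity from equality in a trace inequality.

\section{Appendix}

The table lists the classical $3$-edge-colourings of $\I$ with $x^0=1$, $y^0=2$ and $e=3$, as used in Lemma \ref{lem:classical}.
\[
\begin{array}{cccc|cccccc}
a&b&c&d&x^1&x^2&y^1&y^2&m^1&m^2\\\hline
1&1&1&2&2&3&1&3&3&2\\
2&2&1&2&3&2&3&1&1&3\\
3&3&1&2&2&3&3&1&1&2\\
1&2&1&1&3&2&3&1&2&3\\
1&2&2&2&2&3&1&3&3&1\\
1&2&3&3&3&2&1&3&2&1
\end{array}
\]

\end{document}
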